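\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{cproof}{\noindent{\em Proof of Claim~\theclaim.}}{~$\blacklozenge$\medskip}

\title{Coloring 5-holed graphs and $(P_7,C_4,C_6)$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A graph is 5-holed if all its holes have length five. We prove that a 5-holed graph with no clique-cutset and no universal vertex is either a ring or contains a configuration that we call a gable. Closing a gable yields a simpler 5-holed graph and, after an adjustment of vertex weights, an equivalent coloring problem. We deduce that \textsc{Graph Coloring} can be solved in $O(n^6)$ time for 5-holed graphs, and that the chromatic number of such a graph is its fractional chromatic number rounded up. It follows that \textsc{Graph Coloring} can be solved in $O(n^6)$ time for $(P_7,C_4,C_6)$-free graphs. This extends Penev's theorem on $(2P_3,C_4,C_6)$-free graphs and answers a question of hers.
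\end{abstract}

\section{Introduction}

Our graphs are finite and simple. Most definitions are postponed to section~\ref{sec:term}. We write $P_\ell$ and $C_\ell$ for the path and the cycle on $\ell$ vertices, and $2P_3$ for two disjoint copies of $P_3$. A graph is {\em $(H_1,\dots,H_t)$-free} if none of the $H_i$ is an induced subgraph of it. A {\em hole} is an induced cycle of length at least four, and a graph is {\em $\ell$-holed} if all its holes have length $\ell$. The chromatic and fractional chromatic numbers are denoted by $\chi$ and $\chi_f$. \textsc{Graph Coloring} asks, for an $n$-vertex graph $G$ and an integer $k$, whether $\chi(G)\le k$.

Penev~\cite{PartI,PartII} determined the structure of the $(2P_3,C_4,C_6)$-free graphs with no simplicial vertex, bounded their clique-width, and concluded that \textsc{Graph Coloring} is polynomial for $(2P_3,C_4,C_6)$-free graphs. She asked about the structure of the larger class of $(P_7,C_4,C_6)$-free graphs, that is, of $P_7$-free graphs with no even hole, and about the complexity of coloring them. Holes in this class have length five or seven, and the case of a 7-hole is handled in~\cite{PartI}. What remains is a subclass of the 5-holed graphs. We treat all 5-holed graphs, with no forbidden path, and prove the following.
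\begin{itemize}
\item Every 5-holed graph with no clique-cutset and no universal vertex is a 5-ring or has a gable (Theorem~\ref{thm:decomp}). This gives a construction of all 5-holed graphs (Theorem~\ref{thm:construct}).
\item Every 5-holed graph $G$ satisfies $\chi(G)=\lceil\chi_f(G)\rceil$ (Theorem~\ref{thm:round}).
\item \textsc{Graph Coloring} can be solved in $O(n^6)$ time for 5-holed graphs (Theorem~\ref{thm:alg}) and for $(P_7,C_4,C_6)$-free graphs (Theorem~\ref{thm:P7}).
\end{itemize}
The clique-width method of~\cite{PartII} cannot handle all 5-holed graphs, since 5-rings already have unbounded clique-width~\cite{HT}.

Let us place these results in context. Coloring is polynomial for $(P_6,C_4)$-free graphs~\cite{GHP}, for $(P_7,C_4,C_5)$-free graphs~\cite{CHPS} and for rings~\cite{MPV}. Cook et al.~\cite{Cook} described the $\ell$-holed graphs for $\ell\ge7$. Huang, Zhou and Chang~\cite{HZC} proved that $(P_7,C_4,C_6)$-free graphs satisfy $\chi\le\lceil\frac54\omega\rceil$, where $\omega$ is the clique number. The recent preprint~\cite{Centres} describes the 5-holed graphs in which no vertex is complete to a hole, and also gives a recursive characterization of all 5-holed graphs. We do not use its results and have not compared the two descriptions in detail, so we claim no priority for a characterization as such. The point of our decomposition is that it is compatible with coloring.

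\subsection{Proof sketch}

A gable is modeled on two of the branches $B_i\cup C_i$ of a ``villa'' from~\cite{PartII}. The two branches restrict the colors of the rest of the graph only through inequalities along one chain of sets. A single branch with suitable weights imposes the same inequalities. So we can merge branches until only rings remain, and these are colored by~\cite{MPV}.

The main work is to find a gable. We first show that, in the absence of clique-cutsets, the nonneighbors of any vertex induce a connected graph. This is a descent argument; a descent that ends in a clique-cutset is also used in~\cite{HZC}. If a vertex that is not universal is complete to a hole, then a sequence of extremal choices produces a gable in its neighborhood. If there is no such vertex and the graph is not a ring, then we show that one can be added without leaving the class.

\subsection{Paper outline}

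Section~\ref{sec:term} contains definitions, section~\ref{sec:known} the results that we quote, and section~\ref{sec:simple} our basic tools. The two cases just described are treated in sections~\ref{sec:center} and~\ref{sec:nocenter}, and combined in section~\ref{sec:structure}. Section~\ref{sec:coloring} is about coloring, and ends with the questions that we leave open.

\section{Terminology and notation}\label{sec:term}

We identify a set of vertices with the subgraph it induces, and write $u\sim v$ if $u,v$ are adjacent. Open and closed neighborhoods of vertices and of sets are denoted by $N(\cdot)$ and $N[\cdot]$, and $N_X(v):=N(v)\cap X$. Disjoint sets are {\em complete} ({\em anticomplete}) to each other if all (no) edges between them are present. Sets are {\em nested} if any two of them are comparable under inclusion. A {\em path through $S$} is an induced path whose interior is nonempty and lies in $S$; its {\em length} is its number of edges. Holes are written by listing their vertices in cyclic order.

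A vertex $u$ {\em dominates} $v$ if $N[v]\subseteq N[u]$; we allow $u=v$. A {\em chain} is a set of vertices with nested closed neighborhoods. A chain is a clique, and a hole contains at most one of its vertices. A vertex is {\em universal} if it is adjacent to all other vertices, and it is a {\em center} if it is complete to some hole. A {\em clique-cutset} is a clique (possibly empty) whose deletion leaves a disconnected graph, and an {\em atom} is a graph with no clique-cutset. In an atom $G$, if $S\ne\emptyset$ and $N[S]\ne V(G)$, then $N(S)$ is not a clique.

For $\ell\ge4$, an {\em $\ell$-ring} is a graph partitioned into chains $X_i$ ($i\in\mathbb Z_\ell$) such that each $X_i$ contains a vertex with closed neighborhood $X_{i-1}\cup X_i\cup X_{i+1}$, and this vertex dominates all of $X_i$. An $\ell$-ring contains a hole and is $\ell$-holed~\cite{BPV}. The {\em 3-pentagon} $(a;b_1c_1,b_2c_2,b_3c_3)$ consists of a triangle $c_1c_2c_3$ and the three paths $a,b_i,c_i$. We call $a$ its {\em apex} and the edges $b_ic_i$ its {\em legs}. A {\em thickening} of a graph is obtained by substituting nonempty cliques for its vertices.

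Let $\mu$ assign a nonnegative integer weight to each vertex of $G$. A {\em $k$-coloring} of $(G,\mu)$ gives each vertex $v$ a set $f(v)$ of $\mu(v)$ colors from $\{1,\dots,k\}$, with disjoint sets on adjacent vertices. We write $\mu(S)$ for the total weight of $S$, and $f(S)$ for the set of colors used on $S$. Thus $\chi_f(G)$ is the minimum of $k/p$ such that $G$, with constant weight $p$, is $k$-colorable.

\subsection{Gables}

A {\em gable} of $G$ is a quadruple $(B_1,C_1,B_2,C_2)$ of disjoint nonempty cliques such that, with $B:=B_1\cup B_2$ and $C:=C_1\cup C_2$, the other vertices can be partitioned into possibly empty sets $W,A,E,O$ as follows:
\begin{enumerate}[(G1)]
\item $C$ is a clique, $B_1$ is anticomplete to $B_2\cup C_2$, and $B_2$ is anticomplete to $C_1$;
\item each $B_i$ is a chain, each vertex of $B_i$ has a neighbor in $C_i$, and vice versa;
\item $W$ is a clique complete to $A\cup B\cup C$; $A$ is anticomplete to $C$; $E$ is complete to $C$ and anticomplete to $B$; and $O$ is anticomplete to $B\cup C$;
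\item the sets $A(b):=N_A(b)$, $b\in B$, are nonempty and nested, and $A(b)=A$ for some $b\in B_1$;
\item each vertex of $K:=A\cap N(B_2)$ is adjacent to all other vertices of $A$.
\end{enumerate}
For example, two legs of the 3-pentagon form a gable with $A=\{a\}$. Note that $C_1$ and $C_2$ are chains too.

Call $b\in B$ {\em low} if $A(b)\subseteq K$, and {\em high} otherwise. High vertices lie in $B_1$ and are complete to $K$. Let $C^\circ$ be the set of vertices of $C_1$ adjacent to all high vertices. It is nonempty, and it contains every neighbor in $C$ of a low vertex of $B_1$. To {\em close} the gable is to form a graph $G^*$ as follows. Delete all of $C_2$ except one vertex $c^*$, make $B$ a clique, and make $C^\circ$ the neighborhood in $C$ of every low vertex. In $G^*$, both $B$ and $C_1\cup\{c^*\}$ are chains. We also say that $G$ arises from $G^*$ by {\em opening a gable}.

\section{Results from the literature}\label{sec:known}

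\begin{theorem}[from~\cite{BPV}]\label{thm:BPV}
A 5-holed atom with no center and no induced 3-pentagon is a complete graph or a 5-ring.
\end{theorem}

This is a special case of Theorem~1.8 of~\cite{BPV}. That theorem says that an atom with no induced theta, prism, pyramid, proper wheel or universal wheel is a complete graph, a ring, or a thickening of $\overline{C_7}$. Thetas, prisms, proper wheels, $\overline{C_7}$, and all pyramids except the 3-pentagon contain a hole whose length is not five (see section~6 of~\cite{PartII}), and a universal wheel has a center.

\begin{theorem}[\cite{BPV,MPV}]\label{thm:ring}
The chromatic number of a 5-ring $R$ is the maximum of $\omega(R)$ and of the numbers $\lceil|V(H)|/2\rceil$, where $H$ ranges over the induced thickenings of $C_5$ in $R$. Rings can be recognized in $O(n^2)$ time, their chromatic number can be computed in $O(n^3)$ time, and they can be optimally colored in $O(n^6)$ time.
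\end{theorem}

\begin{theorem}[\cite{PartI}]\label{thm:C7}
Every $(P_7,C_4,C_6)$-free atom with a 7-hole belongs to the class of $(2P_3,C_4,C_6)$-free graphs that contain an induced $C_7$ or an induced copy of a fixed nine-vertex graph $T_0$. The graphs of this class can be recognized and optimally colored in $O(n^3)$ time.
\end{theorem}

\section{A few simple propositions}\label{sec:simple}

In sections~\ref{sec:simple}--\ref{sec:nocenter}, $G$ is a 5-holed atom with vertex set $V$. We use the following immediate facts without comment.
\begin{itemize}
\item The common neighbors of two nonadjacent vertices form a clique.
\item A vertex outside a hole $H$ is either complete to $H$, or its neighbors in $H$ are at most three consecutive vertices. If there are three, it can replace the middle one to give another hole.
\item If two induced paths between the same nonadjacent vertices have disjoint, anticomplete interiors, then their lengths are two and three.
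\end{itemize}

A {\em pocket} is a nonempty set $R$ with $N[R]\neq V$ such that any two nonadjacent vertices of $N(R)$ are joined by a path of length three through $V\setminus N[R]$. We denote by $M(R)$ the set of vertices of $R$ that have two nonadjacent neighbors in $N(R)$.

\begin{proposition}\label{prop:pocket}
Let $R$ be a pocket, $X:=N(R)$, $M:=M(R)$, and let $S$ be any component of $R\setminus M$.
\begin{enumerate}[(a)]
\item Let $r_1,\dots,r_\ell$ ($\ell\ge2$) be an induced path in $R$, and let $x,x'\in X$ have $r_1$ and $r_\ell$, respectively, as their only neighbors on it. Then $x\sim x'$ and $\ell=3$. In particular, adjacent vertices of $R$ have nested neighborhoods in $X$.
\item $N(S)\cap X$ is a clique complete to $N(S)\cap M$. Hence $N(S)\cap M$ is not a clique.
\item Let $m,m'\in N(S)\cap M$ be nonadjacent. Every path between them through $S$ has length two. The sets $N_X(m)\setminus N(m')$ and $N_X(m')\setminus N(m)$ are nonempty and complete to each other. There is a hole $y,m,x,x',m'$ with $y,x,x'\in X$ and $N(S)\subseteq N[y]$.
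\item $S$ is a pocket, and $S\ne R$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) If $x\not\sim x'$, the definition of a pocket gives a hole of length $\ell+4\geq 6$. So $x,r_1,\dots,r_\ell,x'$ is a hole.

(b) A path through $S$ between nonadjacent vertices of $X$ has at least two interior vertices, contrary to (a). So $N(S)\cap X$ is a clique. Suppose that $x\in N(S)\cap X$ and $m\in N(S)\cap M$ are nonadjacent. Of two nonadjacent neighbors of $m$ in $X$, one, say $x'$, is nonadjacent to $x$, and so $x'\notin N(S)$. A path from $x$ to $m$ through $S$, followed by $x'$, contradicts (a).

(c) Since $N_X(m)$ and $N_X(m')$ are not cliques, both differences are nonempty. By (b), they avoid $N(S)$, and so (a) gives the first two statements. Take nonadjacent $x,y\in N_X(m)$ with $x\not\sim m'$, and take $x'\in N_X(m')\setminus N(m)$. Then $x\sim x'$, so $y\not\sim x'$ (as $m\not\sim x'$), and therefore $y\sim m'$. This gives the hole. Finally, $y$ is adjacent to the common neighbor of $m,m'$ in $S$, so $N(S)\subseteq N[y]$ by (b).

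(d) This follows from (b) and the paths $m,x,x',m'$ of (c).
\end{proof}

\begin{proposition}\label{prop:conn}
Let $v,w\in V$, possibly equal. If $D$ is a component of $V\setminus N[v]$ and $D'$ is a component of $V\setminus N[w]$, then $D\cup D'$ is connected.
\end{proposition}
\begin{proof}
Otherwise $D'\subseteq V\setminus N[D]$. This set is a pocket: two nonadjacent vertices of $N(D)$ are both adjacent to $v$, so they are joined by a path of length three through $D$. Let $R$ be a minimal pocket containing $D'$. The neighbors in $N(R)$ of a vertex of $D'$ are adjacent to $w$, and so they form a clique. Thus $D'$ lies in a component of $R\setminus M(R)$, contrary to Proposition~\ref{prop:pocket}(d).
\end{proof}

For a vertex $w$ that is not universal, let $D_w:=V\setminus N[w]$, $X_w:=N(D_w)$ and $R_w:=N[w]\setminus X_w$. Thus $R_w$ is the set of vertices dominated by $w$. By Proposition~\ref{prop:conn}, $D_w$ is connected. The neighbors in $N(w)$ of a vertex of $D_w$ form a clique, and every path through $D_w$ between nonadjacent vertices of $X_w$ has length three. Hence $R_w$ is a pocket with $N(R_w)=X_w$.

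\begin{proposition}\label{prop:tools}
Let $w$ be a vertex that is not universal.
\begin{enumerate}[(a)]
\item If $T\subseteq R_w$ and $N(T)\subseteq N[v]$ for a vertex $v$, then $T\subseteq N[v]$.
\item If $x,x'\in X_w$ are nonadjacent, then the path $x,w,x'$ lies in a hole.
\item If $v\sim w$ and neither dominates the other, then the edge $vw$ lies in a hole.
\item If $x_1,x_2,x_3\in X_w$ are pairwise nonadjacent, then $G$ has an induced 3-pentagon of the form $(w;x_1c_1,x_2c_2,x_3c_3)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Otherwise the connected set $D_v$ meets $T$ and avoids $N(T)$. Then $D_v\subseteq R_w$, so $D_v\cup D_w$ is disconnected, contrary to Proposition~\ref{prop:conn}. For (b), take a path through $D_w$. In (c) we have $v\in X_w$, and $X_w\not\subseteq N[v]$ by (a); now apply (b).

(d) The sets $D_i:=N(x_i)\cap D_w$ are disjoint. Let $F\subseteq D_w$ be a minimal connected set meeting all three. It has two vertices that are not cut-vertices, and each is the only vertex of $F$ in some $D_i$. Say $F\cap D_1=\{c_1\}$ and $F\cap D_2=\{c_2\}$. Paths through $F$ between the $x_i$ have length three, so $c_1\sim c_2$, and $c_1$ has a neighbor $c_3\in D_3$. Finally $c_2\sim c_3$, since otherwise $x_2,c_2,c_1,c_3,x_3$ is a path of length four through $D_w$.
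\end{proof}

\section{5-holed atoms that contain a center}\label{sec:center}

\subsection{Anchored holes}

Let $w$ be a vertex that is not universal. A hole $H\subseteq N(w)$ is {\em anchored at $w$} if it contains two nonadjacent vertices of $X_w$.

\begin{proposition}\label{prop:anch}
Write $D,X,R$ for $D_w,X_w,R_w$. In (a)--(c), let $H$ be a hole anchored at $w$.
\begin{enumerate}[(a)]
\item $H$ can be written as $a,b_1,c_1,c_2,b_2$ with $H\cap X=\{a,c_1,c_2\}$. We call $a$ the {\em apex} of $H$.
\item If $x\in N_X(b_1)\setminus H$, then $x$ is complete to $H$, or $N_H(x)=\{b_1,c_1,c_2\}$, or $x$ is adjacent to $a$ and to neither of $c_1,c_2$.
\item If $v\in X$ is complete to $H$, then $N_X(b_1)\subseteq N[v]$.
\item If nonadjacent $m,m'\in R$ have a common neighbor $a\in X$, and each has a neighbor in $X\setminus N[a]$, then they lie on a hole anchored at $w$ with apex $a$.
\item If $b,c,c',b'$ is an induced path with $b,b'\in R$ and $c,c'\in X$, then $b$ and $b'$ have nested neighborhoods in $X\setminus N[\{c,c'\}]$.
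\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $H$ be $h_0,\dots,h_4$ with $h_0,h_2\in X$, and let $h_0,p,q,h_2$ be a path through $D$. The sets $N_H(p)$ and $N_H(q)$ are cliques. The cycle $h_0,p,q,h_2,h_3,h_4$ has exactly one of the chords $ph_4,qh_3$, say $qh_3$. Then $q\not\sim h_1$, and so $p\not\sim h_1$. Thus, for any such path, one of $p,q$ has a single neighbor in $H$, and the neighbors of the other are the ends of the opposite edge.

We may therefore name $H$ as in (a) and find adjacent $d,e\in D$ with $N_H(d)=\{a\}$ and $N_H(e)=\{c_1,c_2\}$. Suppose that $b_1\in X$ (the case of $b_2$ is symmetric), and let $b_1,p,q,c_2$ be a path through $D$. Then $(N_H(p),N_H(q))$ is $(\{a,b_1\},\{c_2\})$ or $(\{b_1\},\{c_2,b_2\})$. We have $p\not\sim e$, or else $p,b_1,c_1,e$ is a 4-hole. We have $q\not\sim d$, by the previous paragraph applied to $a,d,q,c_2$. We have $p\not\sim d$, or else $b_1,p,d,e,c_2$ is a path of length four through $D$. If $p\sim a$ and $q\sim e$, then $a,p,q,e,c_1$ is a path of length four through $D$. In all other cases the cycle $a,b_1,p,q,c_2,e,d$, with $b_1$ omitted if $p\sim a$ and $c_2$ omitted if $q\sim e$, is a hole of length at least six.

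(b) This is clear if $x$ is adjacent to $c_2$ or $b_2$. Otherwise, let $x,p,q,c_2$ be a path through $D$. Then $q\not\sim a$. Also $p\sim a$, or else the cycle $x,b_1,a,b_2,c_2,q,p$, with $b_1$ omitted if $x\sim a$, is a hole. Hence $x\sim a$ and $p\not\sim c_1$. Now $q\sim c_1$, or else $a,p,q,c_2,c_1,b_1$ is a hole. So $x\not\sim c_1$, or else $x,p,q,c_1$ is a hole.

(c) Suppose that $x\in N_X(b_1)\setminus N[v]$. Then $N_H(x)$ is a clique, and we may take $p,q$ as in (b). As $v\not\sim x$, we have $v\not\sim p$, and then $v\not\sim q$ (consider $v,a,p,q$). So $x,b_1,v,c_2,q,p$ is a hole, a contradiction.

(d) Let $c,c'\in X\setminus N[a]$ be neighbors of $m,m'$, respectively. Then $c\not\sim m'$ and $c'\not\sim m$. If $c\not\sim c'$, then $c,m,a,m',c'$ and a path through $D$ form a 7-hole. So $a,m,c,c',m'$ is the required hole.

(e) Otherwise there are $x,x'\in X$ such that $x,b,c,c',b',x'$ is induced, apart from a possible edge $xx'$. This edge, or a path through $D$, completes a hole of length six or eight.
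\end{proof}

\subsection{Finding a gable}

\begin{lemma}\label{lem:center}
If $G$ has a center $w_0$ that is not universal, then $G$ has a gable with $w_0\in W$.
\end{lemma}
\begin{proof}
Choose a hole complete to $w_0$ so that the set $W$ of all vertices complete to it is inclusion-wise maximal. Then $W$ is a clique. Call a hole {\em full} if it is complete to $W$. By the choice of $W$,
\[ \text{no vertex outside $W$ is complete to a full hole.}\tag{$\dagger$} \]

\begin{claim}
Some full hole is anchored at some vertex.
\end{claim}
\begin{cproof}
Suppose not. Call a pocket $R\subseteq R_{w_0}$ {\em tame} if every nonadjacent pair of $N(R)$ lies in $X_y$ for some $y$ with $N[R]\subseteq N[y]$. Then $R_{w_0}$ is tame. If $R$ is tame, then so is each component of $R\setminus M(R)$, by Propositions~\ref{prop:pocket} and~\ref{prop:tools}(a). Choose a minimal tame $R$ such that $N[R]$ contains a full hole $H$, and then choose $H$ with as many vertices as possible in $X:=N(R)$. Put $M:=M(R)$. Since $H$ is not anchored, $H\cap X$ is a clique.

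If $m_1,m_2,m_3$ is an induced path in $M$, then $N_X(m_1)\subsetneq N_X(m_2)$. Indeed, otherwise Proposition~\ref{prop:pocket}(a) shows that $m_1,m_3$ are both complete to the smaller of $N_X(m_2),N_X(m_3)$, which is not a clique. So $M$ contains no induced $P_4$. If $H\subseteq X\cup M$, then $H\cap M$ is such a path $m_1,m_2,m_3$, and $H$ has a chord at $m_2$. Therefore $H$ meets a component $S$ of $R\setminus M$.

By minimality, $H\not\subseteq N[S]$. By Proposition~\ref{prop:pocket}, $H$ has a subpath $m,z,m'$ with $z\in S$ and $m,m'\in M$. Take $y$ as in Proposition~\ref{prop:pocket}(c). Then $y$ is adjacent to $m,z,m'$, and $m,m'\in X_y$. If $y$ is complete to $H$, then $H$ is anchored at $y$. If not, replacing $z$ by $y$ gives a full hole with more vertices in $X$. Both are contradictions.
\end{cproof}

Among the vertices at which some full hole is anchored, choose $w$ with $N[w]$ minimal. Then $w\in W$. Write $X,R,M$ for $X_w,R_w,M(R_w)$. A hole is {\em good} if it is full and anchored at $w$, and we name its vertices $a,b_1,c_1,c_2,b_2$ as in Proposition~\ref{prop:anch}(a). A good hole is also anchored at each $v\in W\cap R$, so $N[v]=N[w]$ for all such $v$.

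\begin{claim}\label{cl:sides}
Let $H$ be a good hole.
\begin{enumerate}[(a)]
\item $W$ is complete to $N_X(b_i)\setminus W$, and every hole through $b_i$ that is anchored at $w$ is good.
\item $N_X(b_i)\setminus W$ has exactly two components, $A_i\ni a$ and $C_i\ni c_i$. The sets $C_1,C_2$ are disjoint, and $C:=C_1\cup C_2$ is a clique anticomplete to $A_0:=A_1\cup A_2$. Moreover, $A_0\subseteq N[a]$, and $A_1,A_2$ are nested.
\end{enumerate}
\end{claim}
\begin{cproof}
For vertices of $W\cap R$, (a) is clear. For vertices of $W\cap X$, it follows from Proposition~\ref{prop:anch}(c) and then Proposition~\ref{prop:anch}(b). For (b), let $A_i$ and $C_i$ be the parts of $N_X(b_i)\setminus W$ inside and outside $N[a]$. By Proposition~\ref{prop:anch}(b), we can replace $c_1$ by any vertex of $C_1$, and then $c_2$ by any vertex of $C_2$, and still have a good hole. Now apply Proposition~\ref{prop:anch}(b),(e) and ($\dagger$) to these holes.
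\end{cproof}

We call $A_i$ and $C_i$ the {\em sides} of $b_i$; they depend only on $b_i$. A vertex of $M\setminus W$ is {\em maximal} if its neighborhood in $X$ is inclusion-wise maximal among such vertices. A good hole is {\em maximal} if $b_1$ and $b_2$ are. By ($\dagger$), any $m\in M\setminus W$ with $N_X(m)\supseteq N_X(b_i)$ can replace $b_i$ in a good hole. So maximal good holes exist.

For a maximal good hole, let $B_i$ be the set of vertices outside $W$ with neighbors in both $A_i$ and $C_i$, and let $B:=B_1\cup B_2$. Call the hole {\em clean} if every vertex with neighbors in both $A_0$ and $C$ belongs to $B\cup W$.

\begin{claim}\label{cl:B}
For a maximal good hole, $B_i$ is a clique contained in $M$ and complete to $W$, and $N_X(b)\subseteq N_X(b_i)$ for all $b\in B_i$. Moreover, (G1) holds.
\end{claim}
\begin{cproof}
A vertex $b\in B_i\setminus\{b_i\}$ is complete to $W\cup\{b_i\}$. It is not in $X$, since $A_i$ is anticomplete to $C_i$. So $b\in M$, and $N_X(b)\subseteq N_X(b_i)$ by Proposition~\ref{prop:pocket}(a) and maximality. Two nonadjacent vertices of $B_i$, with paths through $A_i$ and through $C_i$, would form a full hole complete to $b_i$, contrary to ($\dagger$). Finally, Proposition~\ref{prop:pocket}(a) shows that $B_1$ is anticomplete to $B_2$.
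\end{cproof}

The definitions immediately give the following for a maximal good hole.
\begin{quote}
($*$) If the hole is not clean and $A_1\subseteq A_2$, then some $m\notin B\cup W$ has neighbors $a_0\in A_2\setminus A_1$ and $c\in C_1$, and is anticomplete to $A_1\cup C_2$.
\end{quote}

\begin{claim}
Some maximal good hole is clean.
\end{claim}
\begin{cproof}
First, if two sides of maximal vertices on good holes meet, then they are nested. Indeed, if the two vertices are equal or adjacent, then they have the same sides. Otherwise, use Proposition~\ref{prop:anch}(d) and Claim~\ref{cl:sides}.

Suppose that a maximal good hole $H$ is not clean, say with $A_1\subseteq A_2$, and take $m,a_0,c$ from ($*$). Then $m\sim w$, and $m\not\sim b_1$ (consider $m,b_1,a,a_0$). So $c,b_1,a,a_0,m$ is a good hole with apex $c$. Replace $m$ by a maximal vertex to obtain a maximal good hole $H'$. The new vertex has neighbors in $A_2$ and $C_1$, so it is not in $B_2$ and is anticomplete to $C_2$. Hence $A_0(H')$ includes one of $C_1(H),C_2(H)$ and avoids the other, while both $C_1(H')$ and $C_2(H')$ meet $A_0(H)$.

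If $H'$ is not clean either, we repeat this to get $H''$. The side $A_0(H'')$ meets the side $A_0(H)$ without including it, so it is a proper subset of $A_0(H)$. Thus, if $A_0(H)$ is minimal, then $H$ or $H'$ is clean.
\end{cproof}

Consider any clean maximal good hole. By Propositions~\ref{prop:pocket}(a) and~\ref{prop:anch}(e), the nonempty sets $N_{A_0}(b)$, $b\in B$, are nested. So we may choose the apex $a$ complete to $B$, and then every vertex of $B$ lies on a good hole. Put $A:=N(B)\setminus(C\cup W)$, so that $A\cap X=A_0$.

\begin{claim}\label{cl:A}
Every $u\in A$ is anticomplete to $C$ and satisfies $W\cup\{a\}\subseteq N[u]$. If $u\in R$, then $N_X(u)\subseteq A_0\cup W$.
\end{claim}
\begin{cproof}
Say $u\sim b\in B_1$. If $u\in X$, then Claim~\ref{cl:sides} applies. Let $u\in M$. As $u\notin B_1$, Proposition~\ref{prop:pocket}(a) gives $N_X(u)\subseteq N_X(b)$, and two nonadjacent neighbors of $u$ in $X$ must both lie in $A_1$. So $u$ is complete to $W\cup\{a\}$ and anticomplete to $C$.

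Now let $u$ lie in a component $S$ of $R\setminus M$. We show that $W\cup\{a\}\subseteq N[m]$ for all $m\in N(S)\cap M$. If $m\in N[b]$, this is already known. Otherwise, Proposition~\ref{prop:pocket}(c) puts $b$ and $m$ on a hole anchored at $w$, which is good, so $m$ is complete to $W$. Suppose that $m\not\sim a$. Take $c\in N_{C_1}(b)$, $x\in N_X(m)\setminus N(b)$, and a common neighbor $z\in S$ of $b$ and $m$. By Proposition~\ref{prop:pocket}(c), $x\sim a$. Hence $x\not\sim c$, and so $m\sim c$ by the same proposition. By Proposition~\ref{prop:pocket}(b), $z$ is nonadjacent to $a$ and $c_2$, and hence also to $b_2$. By Proposition~\ref{prop:pocket}(a), $m\not\sim b_2$. Now $m\not\sim c_2$, or else $b,z,m,c_2,b_2,a$ is a hole. So $x\not\sim c_2$ (consider $x,m,c,c_2$), and then $x\sim b_2$, or else $m,x,a,b_2,c_2,c$ is a hole. Thus $x\in A_2$, and $m$ contradicts cleanness.

If $N(S)$ met $C_1$, then Proposition~\ref{prop:pocket}(b) would put $N(S)\cap M$ inside the clique $B_1\cup W$, which is impossible. So $N(S)\cap X\subseteq A_1\cup W$. Therefore $N(S)\subseteq N[v]$ for all $v\in W\cup\{a\}$, and Proposition~\ref{prop:tools}(a) finishes the proof.
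\end{cproof}

\begin{claim}\label{cl:C}
(a) Every vertex with neighbors in both $A$ and $C$ belongs to $B\cup W$. (b) Every vertex outside $B\cup C$ is complete or anticomplete to $C$.
\end{claim}
\begin{cproof}
(a) Suppose that $v\notin B\cup W$ has neighbors $u\in A$ and $c\in C_i$. Then $v\notin A\cup C$, so $v$ is anticomplete to $B$. By cleanness, $v$ is anticomplete to $A_0$. So $u\in R$, and then $v\in R$ by Claim~\ref{cl:A}. Also $u\not\sim b_i$ (consider $u,v,c,b_i$). The hole $a,u,v,c,b_i$ now contradicts Proposition~\ref{prop:anch}(a).

(b) Otherwise, by symmetry, there are $c\in C_1$ and $c'\in C_2$ such that $T:=N(c)\setminus(N[c']\cup B)$ is nonempty. Since $T$ avoids $A\cup C\cup W$, it is anticomplete to $B$. If $T\subseteq R_c$, then $N(T)\subseteq N[c']$, contrary to Proposition~\ref{prop:tools}(a). So there is $z\in T\cap X_c$, and Proposition~\ref{prop:tools}(d) gives a 3-pentagon $(c;b_1u,c'u',zu'')$. None of $u,u',u''$ is in $C\cup W$. As $u'\sim c'$, we have $u'\notin A\cup B_1$. So $u\notin B_1$, and hence $u\in A$. By (a), $u'\in B_2$. Since $u''\sim z$, we have $u''\notin B$, and hence $u''\in A$. Now $z$ contradicts (a).
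\end{cproof}

\begin{claim}\label{cl:chain}
$B_1$ and $B_2$ are chains.
\end{claim}
\begin{cproof}
Otherwise, by Proposition~\ref{prop:tools}(c), there is a hole $u,b,b',u',v$ with, say, $b,b'\in B_1$. The nonadjacent vertices $u,u'$ lie in $A\cup C_1$. If both are in $A$, then by Claim~\ref{cl:A} the hole is complete to $W\cup\{a\}$, contrary to ($\dagger$). So one is in $A$ and the other in $C_1$. Then $v\in B_1\cup W$ by Claim~\ref{cl:C}(a), and $vb$ is a chord.
\end{cproof}

We have now verified (G1)--(G3) for every clean maximal good hole. We may take $b_i$ to dominate all of $B_i$. Among all such holes, choose one for which $b_1,b_2$ have as many common neighbors as possible. Let $K:=N_A(b_1)\cap N_A(b_2)$, a clique containing $a$, and let $Y_i:=N_A(b_i)\setminus K$. Thus $A=K\cup Y_1\cup Y_2$.

\begin{claim}\label{cl:Y}
If $u\in Y_i$ is not dominated by $b_i$, then $u$ is complete to $K$, and $u\in X$.
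\end{claim}
\begin{cproof}
Say $i=1$. Proposition~\ref{prop:tools}(b) gives a hole $u,b_1,c_1,c,m$. Clearly $c\notin B\cup W$. If $c\in C$, then Claim~\ref{cl:C}(a) gives $m\in B_2$, and so $u\sim b_2$, which is false. By Claims~\ref{cl:A} and~\ref{cl:C}, $c$ is therefore complete to $C$ and anticomplete to $A\cup B$. So $m\notin A\cup B\cup C\cup W$, and $m$ is anticomplete to $B\cup C$. Every $v\in K$ is adjacent to $m$, since otherwise the cycle $v,b_1,u,m,c,c_2,b_2$, with $b_1$ omitted if $v\sim u$, is a hole. Thus $K\cup\{u\}$ consists of common neighbors of $b_1$ and $m$, and so it is a clique.

Suppose that $u\in R$. Then $m\in R$ by Claim~\ref{cl:A}, and so $a,b_1,c_1,c,m$ is a good hole with apex $a$. By Proposition~\ref{prop:pocket}(a), $N_X(u)\subseteq N(b_1)\cap N(m)$. Applied to the path $b_1,u,m$, the same proposition shows that $N_X(m)\setminus N(b_1)$ is complete to $c_1$, and that $N_X(b_1)\setminus N(m)$ is complete to $c$. Hence the side of $m$ that contains $a$ is $A_1$.

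Replace $m$ by a maximal vertex to obtain a maximal good hole $H'$. If $H'$ is not clean, then ($*$) gives a vertex $m'$, nonadjacent to $a$ and $c$, with neighbors $a_0\in A_0(H')\setminus A_1$ and $c'\in C_1$. Then $a_0\not\sim m$, and $m'\not\sim m$ (consider $m',c',c,m$). So $a,a_0,m',c',c,m$ is a 6-hole. Thus $H'$ is clean. But $b_1\in B_1(H')$ and $m\in B_2(H')$ are both complete to $K\cup W\cup\{u\}$. By Claim~\ref{cl:chain} for $H'$, this contradicts our choice.
\end{cproof}

Let $T$ be a component of $Y_1$. If $b\in B_1$ and $v\in K$ both have neighbors in $T$, then $b\sim v$. Indeed, otherwise a path through $T$ and a path $b,c,c_2,b_2,v$ with $c\in C_1$ form a hole of length at least six. So $N(T)\cap N[b_1]$, which lies in $B_1\cup K\cup W$, is a clique. Since $N(T)$ is not a clique, $T$ contains a vertex not dominated by $b_1$. Claim~\ref{cl:Y} now has two consequences. Every vertex of $B_1$ with a neighbor in $Y_1$ is complete to $K$. Also, if $Y_1\ne\emptyset$, then $A_1\not\subseteq A_2$. The symmetric statements hold for $Y_2$. As $A_1,A_2$ are nested, we may assume that $Y_2=\emptyset$, so that $K=A\cap N(B_2)$ and $b_1$ is complete to $A$.

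Let $b\in B_1$ and $b'\in B_2$. If $A(b)\not\subseteq K$, then $A(b)\supseteq K\supseteq A(b')$. Otherwise $A(b)$ and $A(b')$ lie in the clique $K$, and they are nested because there is no 6-hole. This proves (G4). Finally, let $T'$ be the set of vertices of $Y_1$ dominated by $b_1$. For each $v\in K$, we have shown that $Y_1\setminus T'$ and $N(T')$ lie in $N[v]$. By Proposition~\ref{prop:tools}(a), so does $T'$. This proves (G5).
\end{proof}

\section{5-holed atoms that contain no center}\label{sec:nocenter}

\begin{lemma}\label{lem:nocenter}
If $G$ has no center and contains an induced 3-pentagon, then $G$ has a gable.
\end{lemma}
\begin{proof}
Let $G_0$ be induced by one vertex for each inclusion-wise maximal closed neighborhood of $G$. Every vertex is dominated by a vertex of $G_0$. Since there is no center, a vertex of a hole can be replaced by any vertex that dominates it. The same holds for 3-pentagons, because any two vertices of a 3-pentagon lie on a common hole. So $G_0$ contains an induced 3-pentagon. Moreover, the holes and 3-pentagons given by Proposition~\ref{prop:tools}(b)--(d) for vertices of $G_0$ can be taken in $G_0$. In the next two claims, $(a;b_1c_1,b_2c_2,b_3c_3)$ is any induced 3-pentagon of $G_0$.

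\begin{claim}\label{cl:NS}
If a vertex $u$ of $G_0$ lies in $N(b_1)\setminus N[a]$, then $u$ is adjacent to $c_2$ and $c_3$. Hence $u$ can replace $c_1$ in the 3-pentagon.
\end{claim}
\begin{cproof}
The vertex $u$ is nonadjacent to $b_2,b_3$. If it is adjacent to exactly one of $c_2,c_3$, there is a 6-hole. So suppose that $u$ is anticomplete to the hole $H=a,b_2,c_2,c_3,b_3$, and let $U$ be the component of $V\setminus N[H]$ that contains it.

We first show that every $s\in N(U)\setminus N[a]$ is adjacent to $b_1$ and has $N_H(s)=\{c_2,c_3\}$. There is a path from $s$ to $a$ through $U\cup\{b_1\}$, so all paths from $s$ to $a$ through $H\setminus\{a\}$ have the same length. Up to symmetry, this leaves $N_H(s)=\{c_2,c_3\}$ or $N_H(s)=\{b_2\}$. In the first case the path through $U\cup\{b_1\}$ has length two, so $s\sim b_1$. In the second case it is $s,r,b_1,a$ with $r\in U$, and $s\not\sim c_1$. Then one of $s,r,b_1,c_1,c_2,b_2$ and $s,r,c_1,c_3,b_3,a,b_2$ is a hole, a contradiction.

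Since $D_a$ is connected, there is a vertex $t\in N(U)\setminus N[a]$. Every $s\in N(U)\setminus N[t]$ has $N_H(s)=\{b_2,a,b_3\}$. Indeed, $s\sim a$, as otherwise $s$ and $t$ are both adjacent to $b_1$ and $c_2$. If, say, $s\not\sim b_3$, then $s,a,b_3,c_3,t$ and a path through $U$ form a hole of length at least six.

Take a hole $u,b_1,a,s,p$. As $p$ is nonadjacent to $a$ and $b_1$, we have $p\in U$. So $s\in N(U)$, and $s\not\sim t$ (consider $s,a,b_1,t$). The only possible chords of the cycle $s,p,u,b_1,t,c_2,b_2$ are $tp$ and $tu$, and both must be present. Now $t$ dominates neither $c_2$ nor $u$ (as $u$ is in $G_0$), so there is a hole $u,t,c_2,q,r$. By the previous paragraph, $q\notin N[U]$. Hence $r\in N(U)\setminus N[t]$, and $r$ is adjacent to $b_2,a,b_3$, and so to $s$. Being adjacent to $u,a,s$, the vertex $r$ is complete to the hole $u,b_1,a,s,p$, a contradiction.
\end{cproof}

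\begin{claim}\label{cl:NT}
In $G_0$, the only common neighbor of $a$ and $c_1$ is $b_1$.
\end{claim}
\begin{cproof}
Another common neighbor $b$ is adjacent to $b_1$ and can replace it in the 3-pentagon. Take a hole $z,b_1,b,z',v$ in $G_0$. By Claim~\ref{cl:NS}, each of $z,z'$ is adjacent to $a$, or else to $c_2$ and hence to $c_1$. Neither $a$ nor $c_1$ is a center. So, by symmetry, the neighbors of $a$ on this hole are $z,b_1,b$, those of $c_1$ are $b_1,b,z'$, and $z'\sim c_2$. As there is no 4-hole, $z\not\sim c_2$ and $z'\not\sim b_2$. Next, $z\not\sim b_2$, or else $z,b_1,b,z',c_2,b_2$ is a hole. So $v\not\sim b_2$. Now one of $a,b,c_1,c_2,v,z$ and $a,z,v,z',c_2,b_2$ is a hole, a contradiction.
\end{cproof}

\begin{claim}\label{cl:leg}
Some induced 3-pentagon of $G_0$ has a leg $de$ such that $N_{G_0}(d)\setminus\{e\}$ and $N_{G_0}(e)\setminus\{d\}$ are cliques.
\end{claim}
\begin{cproof}
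We work in $G_0$. Choose a leg $de$ (in either order) and nonempty cliques $P\subseteq N(d)\setminus N[e]$ and $Q\subseteq N(e)\setminus N[d]$ with $|P|+|Q|$ maximum. Suppose that $P\ne N(d)\setminus N[e]$. Then some $u\in N(d)\setminus N[e]$ has a nonneighbor $x\in P\setminus\{u\}$, and there is a 3-pentagon $(d;xm,uv,ec)$. By Claim~\ref{cl:NS}, $Q$ is complete to $\{m,v\}$ and anticomplete to $x$. By Claim~\ref{cl:NT}, $P\setminus\{x\}$ is anticomplete to $m$. So the leg $xm$, with the cliques $(P\setminus\{x\})\cup\{d\}$ and $Q\cup\{v\}$, is a better choice. Thus $P=N(d)\setminus N[e]$, and likewise $Q=N(e)\setminus N[d]$.

It remains to exclude a common neighbor $c$ of $d$ and $e$. Write the leg as $b_1c_1$ in $(a;b_1c_1,b_2c_2,b_3c_3)$. By Claims~\ref{cl:NT} and~\ref{cl:NS}, every common neighbor of $b_1,c_1$ can replace $c_1$, so these common neighbors form a clique. The edge $cc_1$ lies in a hole, so there is $z\in N(c_1)\setminus N[c]$, and $z\not\sim b_1$. Since $N(c_1)\setminus N[b_1]$ is a clique, $z$ is adjacent to $c_2,c_3$. Also $z\not\sim a$, and then $z\not\sim b_2$, or else $a,b_1,c,c_3,z,b_2$ is a hole. So there is a 3-pentagon with apex $c_2$ whose legs start at $c,z,b_2$. By Claim~\ref{cl:NS}, we may take $cb_1$ as one of its legs. But $c_1$ is adjacent to $c_2$ and $b_1$, contrary to Claim~\ref{cl:NT}.
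\end{cproof}

Let $D$ be the set of vertices of $G$ dominated by $d$ or by $e$. For each $v\in V$, choose a vertex $\phi(v)$ of $G_0$ that dominates $v$, with $\phi(v)\in\{d,e\}$ exactly when $v\in D$. Let $x_0,\dots,x_\ell$ be a path through $D$ with both ends outside $D$. No interior vertex $x_i$ dominates $x_{i-1}$ or $x_{i+1}$. So $x_{i-1},x_i,x_{i+1}$ lies in a hole, and its image under $\phi$ is again an induced three-vertex path. Claim~\ref{cl:leg} therefore excludes $\ell=2$. Also $\ell\ge4$ is impossible, since $\phi(D)=\{d,e\}$. Hence $\ell=3$.

Add to $G$ a vertex $w_0$ with neighborhood $V\setminus D$. By what we just showed, the new graph is 5-holed. The vertex $w_0$ is not universal, and it is complete to the hole formed by the apex and the other two legs of the 3-pentagon. In particular, its neighborhood is not a clique, so the new graph is an atom. By Lemma~\ref{lem:center}, it has a gable with $w_0\in W$. This is also a gable of $G$.
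\end{proof}

\section{The main structural results}\label{sec:structure}

\begin{theorem}\label{thm:decomp}
Every nonnull 5-holed graph with no clique-cutset and no universal vertex is a 5-ring or has a gable.
\end{theorem}
\begin{proof}
Combine Theorem~\ref{thm:BPV} with Lemmas~\ref{lem:center} and~\ref{lem:nocenter}.
\end{proof}

\begin{proposition}\label{prop:close}
Let $G^*$ be obtained from a graph $G$ by closing a gable. Then $G^*$ has fewer nonadjacent pairs than $G$, and $G^*$ is 5-holed if and only if $G$ is.
\end{proposition}
\begin{proof}
The only new nonadjacent pairs are between $c^*$ and $B_2$, whereas $B_2$ becomes complete to $B_1\cup C^\circ$. This proves the first statement.

In either graph, a hole through a low vertex $b$ avoids $W$, and the neighbors of $b$ on it are a vertex of $K$ and a vertex of $C$. A hole of $G^*$ has at most one vertex in each of $B$ and $C$. If it has no low vertex, then it is a hole of $G$. If it has a low vertex $b$, then replacing its vertex in $C$ by a neighbor of $b$ in $G[C]$ gives a hole of $G$.

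Conversely, let $H$ be a hole of $G$. It has at most one vertex in each of $B_1,B_2,C_1,C_2$. If it meets both $C_1$ and $C_2$, then it has a subpath running through $B_1,C_1,C_2,B_2$, and (G4) forces its length to be five. So let $|H\cap C|\le1$. If $H$ has no low vertex, then replacing its vertex in $C_2$ (if any) by $c^*$ gives a hole of $G^*$. Suppose that $H$ has a low vertex $b$, with neighbor $v\in K\cap H$. A second vertex of $H\cap B$ would have both its neighbors on $H$ in $A$, and so in $A\setminus K$ by (G5). It would then be high, and have $v$ as a third neighbor. So there is no such vertex, and replacing the vertex of $H\cap C$ by one of $C^\circ$ gives a hole of $G^*$.
\end{proof}

\begin{theorem}\label{thm:construct}
A nonnull graph is 5-holed if and only if it can be built from $K_1$ and 5-rings by gluing two graphs along a (possibly empty) clique, adding a universal vertex, and opening a gable.
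\end{theorem}
\begin{proof}
All three operations preserve 5-holedness. The converse follows from Theorem~\ref{thm:decomp} and Proposition~\ref{prop:close}, by induction on the number of nonadjacent pairs and then on the number of vertices.
\end{proof}

\section{Coloring}\label{sec:coloring}

\begin{lemma}\label{lem:weights}
Given $(G,\mu)$, an integer $k$ and a gable of $G$, we can, with $O(n^2)$ operations, either find a clique of weight greater than $k$, or find weights $\mu^*$ on $G^*$ such that $(G,\mu)$ is $k$-colorable if and only if $(G^*,\mu^*)$ is. Colorings can be transferred in both directions. Replacing $(\mu,k)$ by $(p\mu,pk)$ replaces $\mu^*$ by $p\mu^*$.
\end{lemma}
\begin{proof}
For $b\in B_i$, let $C(b):=N_C(b)$, and let $r(b)$ be $\mu(W)$ plus the weight of the vertices of $B_i$ that dominate $b$. Fix a $k$-coloring $f$ of $G\setminus(B\cup C)$ and a set $\Gamma$ of $\mu(C)$ colors that avoids $f(W\cup E)$. We determine when $f$ extends to $G$ with $f(C)=\Gamma$, and then choose $\mu^*$ so that the answer for $G^*$ is the same.

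Suppose that $C$ has been colored. Coloring each chain $B_i$ greedily, in order of decreasing neighborhoods, shows that $f$ extends to $B$ if and only if
\begin{equation}\label{eq:ext}
|f(A(b))\cup f(C(b))|+r(b)\le k\qquad\text{for all }b\in B.
\end{equation}
Equivalently, $|f(A(b))\cap f(C(b))|\ge\delta(b)$, where $\delta(b):=|f(A(b))|+\mu(C(b))+r(b)-k$. If $C_i$ is to receive the set $\Gamma_i$, then this intersection has size at most $\min\{\mu(C(b)),|\Gamma_i\cap f(A(b))|\}$. The bound can be attained for all $b\in B_i$ at once. To do so, order $\Gamma_i$ so that the nested sets $\Gamma_i\cap f(A(b))$ are initial segments, and assign the colors in this order to the vertices of $C_i$, in order of decreasing neighborhoods. So $f$ extends exactly when
\begin{equation}\label{eq:I}
|f(A(b))|+r(b)\le k\qquad\text{for all }b\in B
\end{equation}
and $\Gamma$ splits into $\Gamma_1,\Gamma_2$ with $|\Gamma_i|=\mu(C_i)$ and $|\Gamma_i\cap f(A(b))|\ge\delta(b)$ for all $b\in B_i$. Note that \eqref{eq:I} says that $\delta(b)\le\mu(C(b))$.

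If $b$ is low, then $A(b)$ is a clique. So $\delta(b)$ does not depend on $f$, and a failure of \eqref{eq:I} at $b$ exhibits a clique of weight greater than $k$. Assume that there is no such failure. For low $b$, put
\[ t_i(b):=\max\big(\{0\}\cup\{\delta(b'):b'\in B_i,\ A(b')\subseteq A(b)\}\big),\qquad t(b):=t_1(b)+t_2(b), \]
and let $\tau$ be the largest value of $t_2$. Given \eqref{eq:I}, the required splitting of $\Gamma$ exists if and only if
\begin{equation}\label{eq:II}
|\Gamma\cap f(A(b))|\ge t(b)\ \text{ for low }b,\qquad |\Gamma\cap f(A(b))|\ge\delta(b)+\tau\ \text{ for high }b.
\end{equation}
Necessity is clear. For sufficiency, go through the sets $A(b)$ in increasing order. At each step, put unused colors of $\Gamma\cap f(A(b))$ into $\Gamma_1$ and $\Gamma_2$ only as needed. By \eqref{eq:II} there are always enough, and by \eqref{eq:I} the size of $\Gamma_i$ never exceeds $\mu(C_i)$. Distribute the remaining colors arbitrarily.

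We now define $\mu^*$. Give $c^*$ the weight $\mu(C_2)-\tau\ge0$, and add $\tau$ to the weight of one vertex of $C^\circ$. Then $\gamma:=\mu^*(C^\circ)=\mu(C^\circ)+\tau\ge t(b)$ for all low $b$. Let $r_0$ be the total weight of $W$ and the high vertices, and for low $b$ put $g(b):=k+t(b)-\mu(A(b))-\gamma$. Choose the weights of the low vertices so that the analogue of $r$ for the chain $B$ of $G^*$ satisfies
\[ r^*(b)=\max\big(\{r_0\}\cup\{g(b'):b'\text{ low},\ A(b')\supseteq A(b)\}\big)\qquad\text{for low }b. \]
This is possible because the right side is at least $r_0$, depends only on $A(b)$, and does not increase as $A(b)$ grows. All other weights are unchanged. The construction commutes with scaling.

Consider \eqref{eq:ext} in $G^*$, with $\Gamma$ assigned to the chain $C_1\cup\{c^*\}$ in the best way, as above. For high $b$, the value $r(b)$ is unchanged and the weight of $C(b)$ has grown by $\tau$. So we obtain exactly \eqref{eq:I} and \eqref{eq:II} for $b$. For low $b$, the inequality with $r_0$ in place of $r^*(b)$ follows from the one for a high vertex with smallest neighborhood, or is trivial if there are no high vertices. Since the sets $A(b)$ are nested, what remains is that $|f(A(b))\cup f(C^\circ)|+g(b)\le k$ for each low $b$. This says that $\min\{\gamma,|\Gamma\cap f(A(b))|\}\ge t(b)$, which is \eqref{eq:II} for $b$. So the same pairs $(f,\Gamma)$ extend in $G$ and in $G^*$.
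\end{proof}

\begin{theorem}\label{thm:round}
Let $G$ be 5-holed and let $p\ge1$. If $(G,p\mu)$ is $pk$-colorable, then $(G,\mu)$ is $k$-colorable. In particular, $\chi(G)=\lceil\chi_f(G)\rceil$.
\end{theorem}
\begin{proof}
We use induction on the number of nonadjacent pairs, and then on the number of vertices. Every clique has $\mu$-weight at most $k$. A vertex of weight zero can be deleted, and so can a universal vertex $v$ if we lower $k$ by $\mu(v)$. If $G$ has a clique-cutset, color the two sides and permute colors so that they agree on it. If $G$ has a gable, apply Proposition~\ref{prop:close} and Lemma~\ref{lem:weights}. By Theorem~\ref{thm:decomp}, we are left with a 5-ring, and its thickening by $\mu$ is again a 5-ring. Each induced thickening $H$ of $C_5$ in it has stability number two, so $p|V(H)|\le2pk$. Theorem~\ref{thm:ring} now gives a $k$-coloring.
\end{proof}

\begin{theorem}\label{thm:alg}
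For 5-holed graphs, \textsc{Graph Coloring} can be solved in $O(n^6)$ time, and an optimal coloring can be found in $O(n^8)$ time.
\end{theorem}
\begin{proof}
We may assume that $k\le n$. Start with unit weights and follow the recursion of the previous proof. Reject whenever a vertex, or a clique that we encounter, has weight greater than the current number of colors. In each call, first delete the vertices of weight zero and then the universal vertices. Next look for a clique-cutset, which takes $O(n^3)$ time~\cite{Tarjan}. If the graph is a 5-ring, then its thickening has at most $5k$ vertices unless we reject, and Theorem~\ref{thm:ring} applies.

Otherwise we need a gable. In any gable, some $c_i\in C_i$ is complete to $B_i$ for $i=1,2$. Then $B_i=N(c_i)\setminus N[c_{3-i}]$, and $C_i$ consists of the vertices of $N[c_1]\cap N[c_2]$ with a neighbor in $B_i$ and none in $B_{3-i}$. So we try all ordered pairs $(c_1,c_2)$, and check (G1)--(G5) in $O(n^2)$ time for each.

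Splitting along a clique-cutset and closing a gable both decrease the total number of nonadjacent pairs. If the input has $\overline m$ such pairs, then there are $O(\overline m+1)$ calls, each taking $O(n^4)$ time. For an optimal coloring, find $\chi(G)$ by binary search, color each of the $O(n^2)$ rings in $O(n^6)$ time, and transfer the colorings back.
\end{proof}

\begin{theorem}\label{thm:P7}
For $(P_7,C_4,C_6)$-free graphs, \textsc{Graph Coloring} can be solved in $O(n^6)$ time, and an optimal coloring can be found in $O(n^8)$ time.
\end{theorem}
\begin{proof}
Decompose the graph along clique-cutsets into at most $n$ atoms~\cite{Tarjan}. It suffices to color these. An atom in the class of Theorem~\ref{thm:C7} is recognized and colored in $O(n^3)$ time. Every other atom has no 7-hole, so it is 5-holed, and we use Theorem~\ref{thm:alg}. No nonadjacent pair lies in two atoms, so the total number of calls is still $O(n^2)$.
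\end{proof}

Our results fall short of the statement one would most like to have, namely a polynomial coloring algorithm for all graphs with no even hole. We could neither prove nor disprove it, and we ask whether $\chi=\lceil\chi_f\rceil$ holds for all such graphs. Excluding only $C_4$ is not enough for this equality, since the line graph of the Petersen graph has $\chi=4$ and $\chi_f=3$. We have also not decided whether $(P_7,C_4,C_6)$-free atoms have bounded clique-width. Finally, Wang and Wu conjectured that 5-holed graphs satisfy $\chi\le\lceil\frac54\omega\rceil$ (see~\cite{HZC,WW}). Theorem~\ref{thm:round} reduces this to the inequality $\chi_f\le\frac54\omega$, which we have not proved.

\end{document}
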